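\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\av}[1]{\big\{\!\!\big\{#1\big\}\!\!\big\}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cW}{{\cal W}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title{\bf Integrable staircase flows through a tower of exact CFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct an integrable $\sigma$-model on $G\times G$, for any compact simple group $G$, in which a single renormalization group trajectory can pass arbitrarily close to arbitrarily many exact CFTs. The action is a deformation of two WZW models at levels $k_1$ and $k_2$ by a ratio of theta functions. It is real and its metric is smooth and positive. We give an elliptic Lax pair and prove that the charges are in involution. We solve the flow exactly in the two couplings, at leading order in the inverse levels, and show that it exists at all scales. Its plateaux are the CFTs $G_k\times(G_m\times G_k)/G_{m+k}$, where $k=k_1+k_2$ and $m=k_1,\,k_1+k,\,k_1+2k,\dots$, and it ends at $G_{k_1}\times G_{k_2}$. The $C$-function is obtained in closed form in terms of the Weierstrass function. The sequence of cosets is that of the massless staircase models proposed by Dorey and Ravanini.
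\end{abstract}

\tableofcontents

\section{Introduction}

Certain deformations of current algebra conformal field theories (CFTs) are integrable and have an effective action known to all orders in the coupling. The basic example is the $\lambda$-model of \cite{Sf}, which runs to strong coupling in the infrared (IR). Georgiou and Sfetsos \cite{GS} showed that two WZW models at unequal levels behave differently. Their integrable $\sigma$-model on $G\times G$ realizes the renormalization group (RG) flow
\be
G_{k_1}\times G_{k_2}\quad\Longrightarrow\quad \frac{G_{k_1}\times G_{k_2-k_1}}{G_{k_2}}\times G_{k_2-k_1}\ ,
\label{GSflow}
\ee
and, with one coupling switched off, a flow to $G_{k_1}\times G_{k_2-k_1}$.

This construction has been extended to diagonal cosets \cite{SS} and to any number of coupled WZW models \cite{GS2,BL,GPS}. The $\beta$-functions for general coupling matrices were found in \cite{SSS1} and the $C$-function in \cite{Cfun,SSS2}. In the integrable flows of these works a given action connects a finite list of CFTs, and longer chains are obtained by adding group elements.

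Much longer chains have appeared in a different setting. Al.~Zamolodchikov found a scattering theory whose effective central charge descends a staircase through the unitary minimal models \cite{Zam}; see also \cite{Lassig,Martins}. For simply laced $G$, Dorey and Ravanini \cite{DR} proposed integral equations of thermodynamic Bethe ansatz (TBA) type whose plateaux are the cosets $(G_m\times G_k)/G_{m+k}$ with $m$ fixed modulo $k$. They left open which field theory these equations describe. The simplest staircases are formal continuations of Toda theories to complex coupling, and we know of no real $\sigma$-model action for any of them.

The aim of this paper is to construct an integrable $\sigma$-model with such a flow, on the same manifold $G\times G$ as in \cite{GS}. For positive integers $k_1,k_2$ set
\be
k=k_1+k_2\ ,\qquad m_n=k_1+nk\ ,\qquad {\cal T}_n=\frac{G_{m_n}\times G_k}{G_{m_n+k}}\times G_k\ ,\qquad n=0,1,2,\dots
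\ee
Each ${\cal T}_n$ is a CFT of the type at which \eqref{GSflow} stops. Our action, given in \eqref{action}, has a running coupling $\eps>0$ and a real RG invariant $\theta$. It realizes the flow
\be
\cdots\ \Longrightarrow\ {\cal T}_2\ \Longrightarrow\ {\cal T}_1\ \Longrightarrow\ {\cal T}_0\ \Longrightarrow\ G_{k_1}\times G_{k_2}
\label{stair}
\ee
in the following sense. For every $\theta$ the trajectory exists at all scales, has a smooth positive metric, and converges in the IR to $G_{k_1}\times G_{k_2}$. For every $N$, as $\theta\to\infty$, the trajectory passes in turn exponentially close to the actions of ${\cal T}_N,\dots,{\cal T}_0$. The $C$-function along the whole flow is given by \eqref{Cfun}. As in \cite{GS}, integrability is meant classically, and the RG flow is computed exactly in the couplings at one loop in the $\sigma$-model expansion, that is for $k_1,k_2\gg1$.

Several of our tools come from earlier work. The analytic conditions on the Lax pair are of the kind introduced by Costello and Yamazaki in four-dimensional Chern--Simons theory \cite{CY}, here on a torus with a dynamical bundle. The way we write the action adapts \cite{DLMV}, and a residue formula for the metric of such models was given by Derryberry \cite{Der}. Our $\beta$-function agrees with a conjecture of Costello, stated in \cite{Der}, that the periods of the twist one-form flow linearly. Flows of this form were studied for rational and equivariant elliptic models in \cite{DLSS,LW,LLW}, and we derive the case we need directly. A relation between Perelman's operator and quantum Hitchin systems, which is the natural context for section 6, was proposed in \cite{BLPT}. What is new here is the model \eqref{action}, its flow \eqref{stair} and its $C$-function.

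In section 2 we construct the action and in section 3 we prove integrability. The $\beta$-function is computed in section 4, the CFTs are identified in section 5 and the $C$-function is derived in section 6. Section 7 contains a comparison with the TBA.

\section{Constructing the action}

Let $G$ be compact, simple and simply connected, of dimension $d$. On its Lie algebra we use the positive form $\la X,Y\ra=-{\rm Tr}(XY)$ and an orthonormal basis $t_a$, with $[t_a,[t_a,X]]=-c_GX$. For a group element $g_i$ we write $J_{i+}=\del_+g_ig_i^{-1}$, $J_{i-}=g_i^{-1}\del_-g_i$ and $D_i=\Ad g_i$. The WZW action is
\be
S_k(g)=\frac{k}{2\pi}\int d^2\sigma\,\la\del_+gg^{-1},\del_-gg^{-1}\ra+k\,\Gamma(g)\ ,
\ee
where $2\pi\,\delta\Gamma=\int d^2\sigma\,\la\delta gg^{-1},[\del_+gg^{-1},\del_-gg^{-1}]\ra$. It obeys the Polyakov--Wiegmann identity
\be
S_k(g_2g_1)=S_k(g_1)+S_k(g_2)+\frac k\pi\int d^2\sigma\,\la J_{1+},J_{2-}\ra\ .
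\label{PW}
\ee

The spectral parameter $y$ lives on the torus with periods $2\pi i$ and $\eps>0$. Define
\be
\vt(y)=2\sinh\frac y2\,\prod_{n\ge1}\frac{(1-e^{y-n\eps})(1-e^{-y-n\eps})}{(1-e^{-n\eps})^2}\ ,\qquad Z=\frac{\vt'}{\vt}\ .
\label{theta}
\ee
Both functions are odd, $\vt(y+2\pi i)=-\vt(y)$, and
\be
\vt(y+\eps)=-e^{y+\eps/2}\vt(y)\ ,\qquad Z(y+\eps)=Z(y)+1\ .
\ee
If $Z=1/y+\eta y+\dots$, the Weierstrass function is $\wp=\eta-Z'$. We take as twist function
\be
\vp(y)=k_1+k\big(Z(y)-Z(y-y_0)\big)\ ,\qquad y_0=x_0+i\pi\ ,\qquad x_0=\frac{\theta-k_1\eps}{k}\ .
\label{twist}
\ee
It is elliptic, has residues $k$ at $0$ and $-k$ at $y_0$, and obeys $\vp(y_0-y)=\vp(y)$. On the interval $(-\eps,0)$ it is real and runs from $+\infty$ to $-\infty$, so it has a zero $y_+$ there. A second zero is $y_-=y_0-y_+$. Since $\vp$ has degree two, these zeros are simple and there are no others. We set
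\be
\Delta=y_+-y_-\ ,\qquad \frac1{\nu^2}=-\vp'(y_+)=\vp'(y_-)=k\big(\wp(y_+)-\wp(y_-)\big)>0\ .
\label{nu}
\ee

Next define three functions of $D=e^v$ by
\be
\kappa=\frac{\vt(y_--v)\,\vt(y_+)}{\vt(y_-)\,\vt(y_++v)}\ ,\qquad \Lambda=k\,\frac{\kappa-1}{D-1}\ ,\qquad M=\frac{\Lambda-k_1}{D-1}\ .
\label{kappa}
\ee
Note that
\be
k\,\del_v\ln\kappa=k_1-\vp(y_++v)\ .
\label{dkappa}
\ee
Hence $\kappa=1+k_1v/k+O(v^2)$, and $\Lambda$ and $M$ are regular at $D=1$. All three functions are real for real $v$ and holomorphic near $|D|=1$. They can therefore be evaluated on any orthogonal matrix, and transposition acts on them as $v\to-v$. From now on $D=D_2^TD_1$. The action of our model is
\be
\boxed{\ S=S_{k_1}(g_1)+S_{k_2}(g_2)+\frac1\pi\int d^2\sigma\,\big\la M(D)\,D_2^T(J_{1+}-J_{2+}),\,J_{1-}-J_{2-}\big\ra\ .}
\label{action}
\ee
It is real and smooth on $G\times G$, and invariant under $g_i\to h_Lg_ih_R$. We will mostly use the variables
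\be
U=g_2^{-1}g_1\ ,\qquad g=g_2\ ,\qquad j=dU\,U^{-1}\ ,\qquad l=g^{-1}dg\ ,
\ee
so that $D=\Ad U$. By \eqref{PW} the action becomes
\be
S=S_{k_1}(U)+S_k(g)+\frac1\pi\int d^2\sigma\,\Big(\la\Lambda j_+,l_-\ra+\la Mj_+,D^Tj_-\ra\Big)\ .
\label{action2}
\ee

\subsection{The action as a period}

Introduce the functions
\be
F(y)=\frac{\vt(y-v)}{\vt(y)\vt(-v)}\ ,\qquad K_+(y)=\frac{F(y-y_+)}{F(-y_+)}\ ,\qquad K_-(y)=\frac{F(y-y_-)}{F(y_+)}\ .
\ee
They are $2\pi i$-periodic in $y$ and $v$, and are multiplied by $D$ under $y\to y-\eps$. Moreover $K_+(0)=K_-(y_0)=1$, $K_+(y_0)=\kappa$ and $K_-(0)=\kappa^T$. We define two Lie algebra valued one-forms on the target,
\be
L_+(y)=\frac{1-K_+(y)}{1-D}\,j\ ,\qquad L_-(y)=\frac{1-K_-(y)}{1-D}\,j-K_-(y)\,l\ .
\label{Lax}
\ee
They are regular at $D=1$, where $K_\pm=1$. Write $B^\gamma=\gamma B\gamma^{-1}+d\gamma\,\gamma^{-1}$ and $\hat L_\pm=L_\pm(y_0)^g$. Then $L_\pm$ has only a simple pole at $y_\pm$ and its translates, and
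\be
L_\pm(y)=L_\pm(y+\eps)^U\ ,\qquad L_+(0)=0\ ,\qquad \hat L_-=0\ .
\label{glue}
\ee
These properties determine $L_\pm$. Indeed, on an eigenspace of $D$ the difference of two solutions is a multiple of $K_\pm$, which the last two conditions set to zero.

Let ${\cal C}$ be a curve going once upwards around the cylinder $y\sim y+2\pi i$, with increasing imaginary part, through $-\eps/2$ and $y_0-\eps/2$. Define the period
\be
\cP(f)=\frac1{2\pi i}\int_{\cal C}\vp f\,dy\ .
\ee
The two $Z$ terms in \eqref{twist} have equal integrals, so $\cP(1)=k_1$. The residue theorem between ${\cal C}$ and ${\cal C}+\eps$ gives
\be
\cP\big(f(y)-f(y+\eps)\big)=kf(y_0)-kf(0)-{\sum}'\Res\vp f\ ,
\label{res}
\ee
where the sum is over the poles other than $0$ and $y_0$. Simple poles of $f$ at $y_\pm$ do not contribute. Taking $f=L_\pm$ and using \eqref{glue} we find
\be
\cP(L_+)=(k_1+DM)\,j\ ,\qquad \cP(L_-)=-\Lambda^Tl-M^TD^Tj\ .
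\label{periods}
\ee
This follows first for eigenvalues $D\ne1$ and then for $D=1$ by continuity.

We thus have two relations of the form $A=B^\gamma$, namely
\be
(A,B,\gamma)=\big(L(y),L(y+\eps),U\big)\quad\text{and}\quad(A,B,\gamma)=\big(\hat L,L(y_0),g\big)\ .
\ee
For an expression built from $A$, $B$ and $\gamma$, let $\av{\cdots}$ denote $\cP$ of its value on the first triple plus $k$ times its value on the second. Let $f$ be built from $L$, and let $f_A$, $f_B$ and $\hat f$ be the same expression built from $A$, $B$ and $\hat L$. Then \eqref{res} reads
\be
\av{f_A-f_B}=k\hat f-kf(0)-{\sum}'\Res\vp f\ .
\label{master}
\ee
On the world-sheet we evaluate $L_\pm$ on $\del_\pm x$, where $x=(U,g)$, and call the result $\cL_\pm$. Substituting \eqref{periods} shows that \eqref{action2} is equal to
\be
S=k_1\Gamma(U)+k\,\Gamma(g)+\frac1{2\pi}\int d^2\sigma\,\av{\la A_+,\del_-\gamma\gamma^{-1}\ra-\la A_-,\del_+\gamma\gamma^{-1}\ra}\ .
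\label{action3}
\ee

\subsection{Positivity of the metric}

Write $S=\frac1{2\pi}\int d^2\sigma\,E(\del_+x,\del_-x)$ and let $\cG$ be the symmetric part of $E$. The difference $\Psi=L_+-L_-$ obeys $\Psi_A=\gamma\Psi_B\gamma^{-1}$. Since $d\gamma\gamma^{-1}=A_+-\gamma B_+\gamma^{-1}$, \eqref{action3} gives $\cG=\av{f_A-f_B}$ with $f=\la\Psi,L_+\ra$. By \eqref{master},
\be
\cG=|e|^2+|\hat e|^2\ ,\qquad e=\frac1\nu\Res_{y_+}L_+\ ,\qquad \hat e=\sqrt k\,\hat L_+\ .
\label{metric}
\ee
Both forms are real. In terms of $e$ we have
\be
L_+(y)=\nu\big(F(y-y_+)-F(-y_+)\big)e\ ,\qquad j=\nu\,(D-1)F(-y_+)\,e\ .
\label{Le}
\ee
Hence $e=\hat e=0$ implies $j=l=0$. The metric is therefore positive definite everywhere, for all $\eps$ and $\theta$, and $(e,\hat e)$ is a global orthonormal coframe. We denote by $V_a$ and $\hat V_a$ the dual vector fields.

The residue theorem for the elliptic function $\vp\la\Psi,\Psi\ra$ provides a second orthonormal coframe,
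\be
\cG=|\tilde e|^2+k|L_-(0)|^2\ ,\qquad L_-(y)=\nu\big(F(y-y_-)-F(-y_-)\big)\tilde e+L_-(0)\ .
\label{metric2}
\ee

\section{Integrability}

\subsection{The Lax pair}

Let $\cF=\del_+\cL_--\del_-\cL_+-[\cL_+,\cL_-]$, $u=\delta\gamma\gamma^{-1}$ and $\cD=d-\ad A$. We abbreviate $\la P\wedge Q\ra=\la P_+,Q_-\ra-\la P_-,Q_+\ra$. Varying $A=B^\gamma$ gives $\delta A=\gamma\,\delta B\,\gamma^{-1}+\cD u$. It follows that, up to a total derivative,
\be
\delta\la A\wedge d\gamma\gamma^{-1}\ra+\la u,[\del_+\gamma\gamma^{-1},\del_-\gamma\gamma^{-1}]\ra
=2\la u,\cF_A\ra+\la\delta A\wedge A\ra-\la\delta B\wedge B\ra\ .
\ee
In $f=\la\delta\cL\wedge\cL\ra$ a plus component is always paired with a minus component. So $f$ has only simple poles at $y_\pm$, and $f(0)=\hat f=0$. By \eqref{master} the last two terms drop out of the variation of \eqref{action3}, leaving
\be
\delta S=\frac1\pi\int d^2\sigma\,\av{\la u,\cF_A\ra}\ .
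\label{deltaS}
\ee

The equations of motion are thus $\cP(\cF)=0$ and $\cF(y_0)=0$. The curvature has simple poles at $y_\pm$ and obeys $\cF(y)=D\cF(y+\eps)$, so \eqref{res} then gives $\cF(0)=0$ as well. Hence $\vp\cF=\sum_nc_ne^{ny}$ is entire, with $c_n=e^{n\eps}Dc_n$. As $D$ is orthogonal only $c_0$ can be non-zero, and $c_0=\cP(\cF)=0$. We conclude that the equations of motion are equivalent to
\be
\del_+\cL_--\del_-\cL_+=[\cL_+,\cL_-]\qquad\text{for all }y\ .
\label{flat}
\ee

For later use, expand in $z=y-y_+$,
\be
L_-=a+z\,a'+\dots\ ,\qquad \Psi=\frac{\nu e}z+r+\dots\ ,\qquad \vp=-\frac z{\nu^2}\,(1+bz+\dots)\ .
\label{expand}
\ee
The residue of \eqref{flat} at $y_+$ and its value at $y_0$ state that $\nabla_-\del_+x=0$, where
\be
e(\nabla_YX)=Y\big(e(X)\big)-[a(Y),e(X)]\ ,\qquad \hat e(\nabla_YX)=Y\big(\hat e(X)\big)\ .
\label{conn}
\ee
The argument above is algebraic in $x$, $\del_\pm x$ and $\del_+\del_-x$ at a point. Therefore $\nabla$ is the metric connection with torsion $H$ that appears in the equations of motion of the $\sigma$-model.

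\subsection{Charges in involution}

Put the theory on a circle and let $Q(y)$ be the trace, in any representation, of the monodromy of $\cL_\sigma(y)=\cL_+-\cL_-$. These charges are conserved. To show that they commute we compute their Hamiltonian vector fields.

By \eqref{metric}, $\Psi$ maps the complexified tangent space injectively into the space of functions obeying $f(y)=Df(y+\eps)$ with at most simple poles at $y_\pm$. That space has dimension $2d$, so the map is bijective. The velocity enters $\cL_\sigma$ through $\Psi(\del_\tau x)$. A point of the complexified phase space is therefore the same as $x(\sigma)$ together with any $\cL_\sigma(y,\sigma)$ that has simple poles at $y_\pm$ and obeys the first condition in \eqref{glue}.

The antisymmetrized second variation of the integrand of \eqref{deltaS} is
\be
\av{\la[u_1,u_2],\cF_A\ra+\la u_2,\cD\delta_1A\ra-\la u_1,\cD\delta_2A\ra}\ .
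\ee
As before, \eqref{master} gives $\av{\la\delta_1A\wedge\delta_2A\ra-\la\delta_1B\wedge\delta_2B\ra}=0$. Using this and $\cD^2u=-[\cF_A,u]$, the expression becomes a total derivative. From it we read off, up to a constant factor, the symplectic form
\be
\varpi(\delta_1,\delta_2)=\oint d\sigma\,\av{\la u_2,\delta_1A_\sigma\ra-\la u_1,\delta_2A_\sigma-\cD_\sigma u_2\ra}\ .
\ee

For a generic point $y_1$ between ${\cal C}$ and ${\cal C}+\eps$ we have $\delta Q(y_1)=\oint d\sigma\,\la w,\delta\cL_\sigma(y_1)\ra$, where $w$ is periodic and $\del_\sigma w=[\cL_\sigma(y_1),w]$. Define
\be
\cM_0(y)=\frac{F(y-y_1)-F(-y_1)K_+(y)}{\vp(y_1)}\,w\ ,\qquad \cM=\cM_0+L_+(X)\ ,
\ee
and $\hat\cM=g\cM_0(y_0)g^{-1}+\hat L_+(X)$. We fix the vector $X(\sigma)$ by choosing $e(X)$ to cancel the pole of $\cM$ at $y_+$, and $\hat e(X)$ so that $\hat\cM=0$. Note that $\cM(0)=0$.

Consider the variation $\delta_1x=X$, $\delta_1\cL_\sigma=\del_\sigma\cM-[\cL_\sigma,\cM]$. It is tangent to the phase space: the pole at $y_1$ cancels by the equation for $w$, and the gluing condition is preserved because $u_1=\cM_A-\gamma\cM_B\gamma^{-1}$. An integration by parts and \eqref{master} now give
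\be
\varpi(\delta_1,\delta)=-\oint d\sigma\,\av{\la\cM_A,\delta A_\sigma\ra-\la\cM_B,\delta B_\sigma\ra}=\delta Q(y_1)\ .
\ee
So $Q(y_1)$ generates a gauge transformation of $\cL_\sigma(y_2)$, which leaves $Q(y_2)$ unchanged. This proves that $\{Q(y_1),Q(y_2)\}=0$.

\section{The $\beta$-function}

With $t=\ln\mu^2$, the one-loop RG equation is \cite{Friedan,CZ}
\be
\frac d{dt}E(X,Y)={\rm Ric}(X,Y)+\cG(X,\nabla_Y\xi)\ ,\qquad {\rm Ric}(X,Y)={\rm tr}\big(W\mapsto R(W,Y)X\big)\ .
\label{RG}
\ee
Here $R$ is the curvature of $\nabla$, and the arbitrary vector field $\xi$ accounts for a diffeomorphism and a gauge transformation of the $B$-field.

We first compute the Ricci tensor. Define two-forms on the target by
\be
\cF^\pm(X,Y)=dL_\pm(X,Y)-[L_\pm(X),L_\pm(Y)]\ .
\ee
By \eqref{conn}, $R$ acts on the $e$ components as $-\ad\cF^-(y_+)$ and annihilates the $\hat e$ components. Thus
\be
{\rm Ric}(X,Y)=-\big\la e(X),[t_a,\cF^-(V_a,Y)]\big\ra\Big|_{y=y_+}\ .
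\ee
Equation \eqref{flat} holds whenever $\nabla_-\del_+x=0$. Inserting $L_+=L_-+\Psi$ turns this into the tensor identity
\be
\cF^-(W,Y)=(\nabla_Y\Psi)(W)-[L_-(Y),\Psi(W)]\ .
\ee
Take $W=V_a$ and insert \eqref{expand}. The pole cancels. With the linear map ${\sf r}\,t_a=r(V_a)$, the value at $y_+$ is
\be
\cF^-(V_a,Y)=(Y{\sf r})\,t_a+{\sf r}[a(Y),t_a]-[a(Y),{\sf r}\,t_a]-\nu\,[a'(Y),t_a]\ .
\ee
Define $\xi$ by $e(\xi)=[t_a,{\sf r}\,t_a]$ and $\hat e(\xi)=0$. In $[t_a,\cF^-(V_a,Y)]$ the first three terms add up to $e(\nabla_Y\xi)$, and the last gives $-\nu c_Ga'(Y)$. Therefore
\be
{\rm Ric}(X,Y)+\cG(X,\nabla_Y\xi)=\nu\,c_G\,\la e(X),a'(Y)\ra\ .
\label{Ricci}
\ee

Next we compute $\del_\eps E$ at fixed $\theta$. Let $h(v)=k\,\del_\eps\ln\kappa$. Differentiate $\kappa(v+\eps)=e^{-y_0}\kappa(v)$ and use \eqref{dkappa} and $k\,\del_\eps y_0=-k_1$. The result is
\be
h(v+\eps)=h(v)+\vp(y_++v)\ .
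\ee
The function $h$ has at most simple poles, located at those of $\vp(y_++v)$. It is $O(v^2)$, because the first two Taylor coefficients of $\kappa$ do not depend on $\eps$. So $h/\vp(y_++v)-Z(\Delta+v)$ is elliptic with at most one simple pole, and is constant. Evaluating it at $v=0$ gives
\be
h(v)=\vp(y_++v)\big(Z(\Delta+v)-Z(\Delta)\big)\ .
\label{h}
\ee
Comparing zeros and poles we also have
\be
\vp(y_++v)=-\frac1{\nu^2}\,\frac{\vt(v)\,\vt(\Delta+v)\,\vt(y_+)\,\vt(y_-)}{\vt(\Delta)\,\vt(y_++v)\,\vt(y_--v)}\ .
\label{factor}
\ee
These two relations combine into
\be
k\nu^2\,\del_\eps\kappa=-\frac{\vt(v)\,\vt(y_+)^2}{\vt(y_++v)^2}\ \frac{\del}{\del\Delta}\frac{\vt(\Delta+v)}{\vt(\Delta)}
=\big(\Res_{y_+}K_+\big)\,K_-'(y_+)^T\ .
\ee
Let $N=(1-D)^{-1}$. From \eqref{Lax} we have $\nu e=-(\Res_{y_+}K_+)Nj$ and $a'=-K'_-(y_+)(l+Nj)$. Differentiating \eqref{action2} then gives
\be
\del_\eps E(X,Y)=-2k\,\big\la\del_\eps\kappa\,Nj(X),\,l(Y)+Nj(Y)\big\ra=-\frac2\nu\,\la e(X),a'(Y)\ra\ .
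\ee
This is proportional to \eqref{Ricci}. Hence \eqref{action} solves \eqref{RG} with
\be
\boxed{\ \frac{d\theta}{dt}=0\ ,\qquad \frac{d\eps}{dt}=-\frac{c_G}2\,\nu^2=-\frac{c_G}{2k}\,\frac1{\wp(y_+)-\wp(y_-)}\ .}
\label{beta}
\ee
In particular $\eps$ increases strictly towards the IR.

The flow can be integrated. By \eqref{dkappa}, $k_1v-k\ln\kappa$ is stationary at $v=-\Delta$. The $\eps$-derivative of its value there is $-h(-\Delta)=-\nu^{-2}$. Taking the real part we obtain
\be
2k\ln\left|\frac{\vt(y_-)}{\vt(y_+)}\right|-k_1\,{\rm Re}\,\Delta=\frac{c_G}2\,(t-t_0)\ .
\ee

\section{The CFTs along the flow}

The conformal points arise for $\eps\to\infty$, when $x_0$ is far from all multiples of $\eps$. Since $k(x_0-n\eps)=\theta-m_n\eps$, we consider the limits
\be
\theta-m_n\eps\to+\infty\ ,\qquad m_{n+1}\eps-\theta\to+\infty\ ,\qquad n=-1,0,1,\dots\ ,
\label{regime}
\ee
where $m_{-1}=-k_2$. Two facts follow from \eqref{theta}. For bounded $y$ we have $\vt(y)\to2\sinh(y/2)$. If ${\rm Re}\,y$ lies between $p\eps$ and $(p+1)\eps$, at a large distance $\ell$ from both, then $Z(y)=p+\frac12+O(e^{-\ell})$. Hence, for bounded $y$,
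\be
\vp(y)\ \to\ m_n+\frac{k\,e^y}{e^y-1}\ ,
\label{philim}
\ee
which vanishes at $e^y=m_n/m_{n+1}$. The errors here and below are exponentially small in the quantities \eqref{regime}, uniformly for $D$ in a neighbourhood of the unit circle. The background fields therefore converge on $G\times G$ with all their derivatives.

\subsection{The CFTs on the plateaux}

For $n\ge0$ the limit \eqref{regime} is reached by taking $\theta\to\infty$ with
\be
\frac1{m_{n+1}}<\frac\eps\theta<\frac1{m_n}\ ,
\label{plateau}
\ee
and $\eps/\theta$ bounded away from the two ends. Write $m=m_n$ and $\lambda_0^2=m/(m+k)$. The zero of \eqref{philim} is real, so $e^{y_+}\to\lambda_0^2$, while $\vt(y_--v)/\vt(y_-)\to e^{-(n+1/2)v}$. It follows that
\be
\kappa\ \to\ D^{-n}\,\frac{1-\lambda_0^2}{1-\lambda_0^2D}\ ,\qquad \nu^2\ \to\ \frac1{m_n}-\frac1{m_{n+1}}\ .
\label{kplateau}
\ee

The factor $D^{-n}$ can be removed by a diffeomorphism. Substitute $g=g'U$ in \eqref{action2}, so that $l=D^T(l'+j)$, and use \eqref{PW}. The action keeps its form, with
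\be
k_1\to k_1+k\ ,\qquad \Lambda\to D\Lambda+k\ ,\qquad M\to M+\Lambda\ ,
\ee
and $k$ unchanged. By \eqref{kappa} this amounts to $k_1\to k_1+k$ and $\kappa\to D\kappa$. After $n$ such steps, that is for $g=g'U^n$, the first level is $m$ and
\be
\Lambda=\frac{k\lambda_0^2}{1-\lambda_0^2D}\ ,\qquad M=\frac{m\lambda_0^2}{1-\lambda_0^2D}\ .
\ee
Finally set $U=h_1h_2$ and $g'=h_2$. With $J_{i\pm}$ and $D_i$ now referring to $h_i$, one more use of \eqref{PW} gives
\be
\begin{split}
S={}&S_m(h_1)+S_{m+k}(h_2)+\frac m\pi\int d^2\sigma\,\la J_{2+},J_{1-}\ra\\
&+\frac m\pi\int d^2\sigma\,\big\la(1-\lambda_0^2D_1D_2)^{-1}(J_{1+}+D_1J_{2+}),\ J_{2-}+\lambda_0^2D_2^TJ_{1-}\big\ra\ .
\end{split}
\ee
This is the action (2.12) of \cite{GS} at levels $m$ and $m+k$, at its fixed point $\lambda_1=\lambda_2=\lambda_0$. In section 5.1 of that paper it is identified with the exact CFT $(G_m\times G_k)/G_{m+k}\times G_k$, which is ${\cal T}_n$.

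As $\eps$ grows it crosses the intervals \eqref{plateau} in order of decreasing $n$. By \eqref{beta} and \eqref{kplateau} each plateau has, to leading order in $\theta$, the same length
\be
\delta t=\frac{2\theta}{c_G}\ .
\label{length}
\ee
At finite $\theta$ the resolved plateaux are those with $m_n\ll\theta$. Their number grows without bound with $\theta$.

\subsection{The CFT in the IR}

For any fixed $\theta$, the limit $\eps\to\infty$ is the case $n=-1$ of \eqref{regime}. The zero of \eqref{philim} is now $y_-$, with $e^{y_-}\to-k_2/k_1$, while $\vt(y_+)/\vt(y_++v)\to e^{v/2}$. Hence
\be
\kappa\ \to\ \frac{k_1D+k_2}k\ ,\qquad M\to0\ ,\qquad \nu^2\ \to\ \frac1{k_1}+\frac1{k_2}\ .
\ee
So $\eps\to\infty$ corresponds to $t\to-\infty$, and every trajectory ends at $S_{k_1}(g_1)+S_{k_2}(g_2)$.

The approach to this point provides a check of \eqref{beta}. To first order in the two small parameters,
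\be
M\simeq\frac{k_1^2}{k_2}\,e^{x_0}+\frac{k_2^2}{k_1}\,e^{-\eps-x_0}\,D^{-1}\ .
\ee
In \eqref{action} these terms are current bilinears dressed by the adjoint primaries $D_2^T$ and $D_1^T$. By \eqref{beta} their couplings scale as $\mu^{c_G/k_2}$ and $\mu^{c_G/k_1}$. The exponents are the dimensions of those primaries at large level.

\subsection{The ultraviolet}

For $\eps\to0$ we use the modular transformation
\be
\vt(y)=\frac\eps\pi\,e^{y^2/2\eps}\sin\frac{\pi y}\eps\,\prod_{n\ge1}\frac{(1-\tilde q^ne^{2\pi iy/\eps})(1-\tilde q^ne^{-2\pi iy/\eps})}{(1-\tilde q^n)^2}\ ,\qquad\tilde q=e^{-4\pi^2/\eps}\ .
\ee
For real $y$, and up to exponentially small terms, it gives $\eps Z(y)=y+\pi\cot(\pi y/\eps)$ and $\eps Z(y\pm i\pi)=y$. Hence $\eps\vp(y)\simeq\theta+\pi k\cot(\pi y/\eps)$, and from \eqref{nu} and \eqref{beta}
\be
\nu^2\simeq\frac{k\,\eps^2}{\theta^2+\pi^2k^2}\ ,\qquad \eps\simeq\frac{2(\theta^2+\pi^2k^2)}{c_Gk\,t}\ .
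\label{UV}
\ee
Thus $\eps=0$ is reached only at $t=+\infty$, and the flow exists for all real $t$. This completes the derivation of \eqref{stair}.

\section{The $C$-function}

At one loop the $C$-function of a $\sigma$-model with a compact target of dimension $2d$ is
\be
C=2d-3\,{\cal E}_0\ ,\qquad {\cal E}_0=\text{lowest eigenvalue of}\ \ {\cal H}=-4\nabla^2+R-\tfrac1{12}H^2\ ,
\ee
where $R$ is now the scalar curvature of $\cG$. It does not increase towards the IR and equals the central charge at fixed points \cite{FOZ,Per,OSW,Tse}. Let $\psi>0$ be such that $\psi^2\sqrt\cG$ is the Haar density of $G\times G$. We will show that $\cW=\psi^{-1}{\cal H}\psi$ is constant. A positive eigenfunction is the ground state, so this gives ${\cal E}_0=\cW$.

\subsection{The potential in the orthonormal frame}

Let $V_A=(V_a,\hat V_a)$, $\omega_{ABC}=\cG(\nabla_{V_A}V_B,V_C)$ and $\delta_A={\rm div}\,V_A$. We fix the sign of $H$ by $H(X,Y,W)=\cG(T(X,Y),W)$, where $T$ is the torsion of $\nabla$. The scalar curvature of $\nabla$ is
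\be
R-\tfrac14H^2=-2V_A(\delta_A)-\delta_A\delta_A+\omega_{ABC}\,\omega_{BCA}-H_{ABC}\,\omega_{ABC}\ .
\ee
Let $d_A=\delta_A+2V_A(\ln\psi)$ be the divergence with respect to the Haar measure. Completing the square gives an expression familiar from double field theory \cite{GMNP},
\be
\cW=\tfrac16\,\Omega_{ABC}\Omega_{ABC}-\tfrac12\,\omega_{ABC}\,\omega_{ABC}-2V_A(d_A)-d_Ad_A\ ,
\label{W}
\ee
where $\Omega_{ABC}=H_{ABC}-\omega_{ABC}-\omega_{BCA}-\omega_{CAB}$.

By \eqref{conn}, $\omega(X,Y,W)=-\la a(X),[e(Y),e(W)]\ra$. To find $H$ we use the elliptic function $\vp\,\la\Psi(W),\cF^+(X,Y)\ra$. Its only poles are at $y_+$ and $y_0$. Writing $e_X=e(X)$, and similarly for the other forms, we have there
\be
\begin{split}
\cF^+(X,Y)&=-\frac{\nu^2}{z^2}[e_X,e_Y]+\frac\nu z\Big(e_{T(X,Y)}-[r_X,e_Y]-[e_X,r_Y]\Big)+\dots\ ,\\
\hat\cF^+(X,Y)&=\frac1{\sqrt k}\,\hat e_{T(X,Y)}-\frac1k\,[\hat e_X,\hat e_Y]\ .
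\end{split}
\ee
The two residues add up to zero, which determines $H$. In terms of $\Omega$ the result is
\be
\Omega(X,Y,W)=\nu b\,\la e_X,[e_Y,e_W]\ra+\Big(\la(r+a)_X,[e_Y,e_W]\ra+\text{cyclic}\Big)+\frac1{\sqrt k}\la\hat e_X,[\hat e_Y,\hat e_W]\ra\ .
\label{Omega}
\ee
From \eqref{Le}, \eqref{metric2} and \eqref{factor} the ingredients are
\be
\begin{split}
&r+a=\nu\big(Z(-v)-F(-y_+)\big)e\ ,\qquad a=\nu\big(F(\Delta)-F(-y_-)\big)\tilde e+L_-(0)\ ,\\
&b=Z(\Delta)-Z(y_+)+Z(y_-)\ .
\end{split}
\label{data}
\ee
The sum $\omega_{ABC}\omega_{ABC}=c_G\sum_A|a(V_A)|^2$ may be evaluated in the frame \eqref{metric2}. The fields $\hat V_a$ generate left translations of $g$ and have no Haar divergence. The fields $V_a$ move $U$ according to \eqref{Le}, and move $g$ by a right translation that does not depend on $g$. Only the former motion contributes to $d_a$.

\subsection{The ground state}

By the $G\times G$ symmetry, $\cW$ is a class function of $D$. Write $U=he^uh^{-1}$, and let $u$ range over the complexified Cartan subalgebra. The functions of $v$ in \eqref{data} and in $j(V_a)$ are holomorphic except at $e^v=e^{n\eps}$ with integer $n\neq0$. By \eqref{W}, $\cW(u)$ is therefore holomorphic away from the divisors $e^{\alpha(u)}=e^{n\eps}$, $n\ne0$, where $\alpha$ is a root.

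We claim that $\cW(u-\eps\rho)=\cW(u)$ whenever all $\alpha(\rho)$ are integers. Let $s(y)=he^{y\rho}h^{-1}$, so that $s(0)=1$ and $\Ad s$ is $2\pi i$-periodic. The forms $L_\pm(y)^{s(y)}$ have the same poles as $L_\pm$, and obey \eqref{glue} with
\be
U'=he^{u-\eps\rho}h^{-1}\ ,\qquad g'=g\,s(y_0)^{-1}\ .
\ee
By uniqueness, at generic points they are the pull-backs of $L_\pm$ under the local holomorphic map $(U,g)\to(U',g')$. This map therefore rotates $e$, gauge transforms $a$ accordingly and fixes $\hat e$. By \eqref{metric} and \eqref{conn} it preserves $\cG$ and $H$.

The same map multiplies the Haar measure by $\chi^2$, where $\chi=\Pi(u-\eps\rho)/\Pi(u)$ and $\Pi$ is the Weyl denominator. By \eqref{Le}, $du$ is $-\nu$ times the Cartan component of $h^{-1}eh$. So the inverse metric on class functions is $\nu^2$ times the flat one, and
\be
\cW(u-\eps\rho)-\cW(u)=-\frac{4\nu^2}{\chi\Pi^2}\,\del_u\cdot\big(\Pi^2\del_u\chi\big)
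=-4\nu^2\left(\frac{\del_u^2(\chi\Pi)}{\chi\Pi}-\frac{\del_u^2\Pi}{\Pi}\right)\ .
\ee
This vanishes, because $\Pi$ and its translate are eigenfunctions of $\del_u^2$ with the same eigenvalue.

Such a shift maps each divisor $e^{\alpha(u)}=e^{n\eps}$ to $e^{\alpha(u)}=1$, at whose generic points $\cW$ is regular. Hence $\cW$ is holomorphic outside codimension two, and so everywhere. It is periodic under both $\eps\rho$ and $2\pi i\rho$, so it is a holomorphic function on a compact torus. It is therefore constant.

\subsection{The value of the $C$-function}

We evaluate \eqref{W} at $U=1$. Write $Z_+=Z(y_+)$ and $\wp_\pm=\wp(y_\pm)$, and use
\be
-vF(y)=1-vZ(y)+\tfrac12v^2\big(Z(y)^2-\wp(y)\big)+\dots\ .
\ee
At $v=0$, \eqref{data} gives $r+a=\nu Z_+e$ and $a=\nu(b+Z_+)\tilde e+L_-(0)$. Hence
\be
\Omega^2=c_Gd\,\Big(\nu^2(b+3Z_+)^2+\frac1k\Big)\ ,\qquad \omega^2=c_Gd\,\Big(\nu^2(b+Z_+)^2+\frac1k\Big)\ .
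\ee
In coordinates $U=e^X$ we have $v=\ad X$, the Haar density is $1-c_G|X|^2/24+\dots$, and
\be
V_a(X)=-\nu\Big(1+Z_+v+\tfrac12(Z_+^2-\wp_+)v^2+\dots\Big)t_a\ .
\ee
The flat divergence of $v\,t_a$ is zero and that of $v^2t_a$ is $c_G\la X,t_a\ra$. So $d_a=0$ at $X=0$, and
\be
2V_a(d_a)=c_Gd\,\nu^2\big(Z_+^2-\wp_+-\tfrac16\big)\ .
\ee
When these terms are added $Z_+$ cancels, leaving
\be
\cW=c_Gd\,\Big(\nu^2\big(\wp_++\tfrac16-\tfrac13b^2\big)-\frac1{3k}\Big)\ .
\ee
The addition theorem for the Weierstrass functions gives $b^2=\wp(\Delta)+\wp_++\wp_-$. Using also \eqref{nu} we arrive at
\be
\boxed{\ C=2\dim G-\frac{c_G\dim G}{2k}\ \frac{1+2\wp(y_+)-2\wp(y_+-y_-)}{\wp(y_+)-\wp(y_-)}\ .}
\label{Cfun}
\ee

On the $n$-th plateau $\wp(\Delta)-\wp_-\to0$, and in the IR $\wp(\Delta)-\wp_+\to0$. With the values of $\nu^2$ from section 5 this gives
\be
C_n=2d-\frac{c_Gd}2\Big(\frac2k+\frac1{m_n}-\frac1{m_{n+1}}\Big)\ ,\qquad
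C_{\rm IR}=2d-\frac{c_Gd}2\Big(\frac1{k_1}+\frac1{k_2}\Big)\ .
\ee
These are the large level expansions of the exact central charges of ${\cal T}_n$ and of $G_{k_1}\times G_{k_2}$. In the ultraviolet $\wp(\Delta)-\wp_-$ is again exponentially small, and \eqref{UV} gives
\be
C\simeq2d-\frac{c_Gd}k-\frac{2d\,(\theta^2+\pi^2k^2)}{c_Gk\,t^2}\ ,\qquad t\to+\infty\ .
\label{CUV}
\ee

\section{Discussion and future directions}

We have shown that one integrable $\sigma$-model on $G\times G$, with two couplings, links an infinite tower of the IR CFTs of \cite{GS} to each other and to a product of two WZW models. Its action, Lax pair, RG flow and $C$-function are all explicit.

It is natural to compare the model with the TBA systems of \cite{DR}. Writing $G_{k_1}\times G_{k_2}$ as $(G_{k_1}\times G_{k_2})/G_k\times G_k$, every CFT in \eqref{stair} contains a common factor $G_k$. The remaining cosets, including the last one, are those of the Dorey--Ravanini staircase with labels $k$ and $s=k_1$. There all plateaux have length $k\theta_0/2$ in $\ln\mu$, which matches \eqref{length} if $\theta=kc_G\theta_0/2$. With this identification the last term of \eqref{CUV} becomes
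\be
-\frac{k\,c_G\,d}{8\ln^2\mu}\Big(\theta_0^2+\frac{4\pi^2}{c_G^2}\Big)\ .
\ee
If we formally set $k=1$ and $G=SU(2)$, so that $c_G=4$ and $d=3$, we obtain $-\frac32(\theta_0^2+\pi^2/4)/\ln^2\mu$. This is the known ultraviolet behaviour of the original staircase \cite{Zam,Zam2}, although $k=1$ is outside the range of our approximation.

These agreements suggest that \eqref{action}, apart from the factor $G_k$, is the Lagrangian of the massless staircase models. We have not proved this, since it requires the quantum theory at finite levels. A derivation of the TBA equations from the Lax pair \eqref{Lax} would settle the question. It would also be interesting to find the integral equations for non-simply laced groups, to which our results apply equally, and to see which sequences of CFTs arise from twist functions with more poles.

\end{document}
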